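# Second order reflection of the Langevin process admits no strong solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an integrated Brownian motion bouncing on a wall with elasticity coefficient $c\ge0$. Bertoin ($c=0$) and Jacob ($c>0$) proved that the equation of motion, started at rest on the wall, has a solution which is unique in law. We show that this cannot be upgraded to pathwise uniqueness for any $c\ge 0$: given the driving Brownian motion, the law of the solution has no atom. This answers a question of Bertoin. It also determines all coefficients and starting points for which a strong solution exists.

## 1. Introduction

It has been known since Bressan [6] that a smooth force need not determine the motion of a particle bouncing on a wall. Uniqueness holds for analytic forces; see Ballard [1] and the references there. The difficulty arises when the particle is at rest on the wall, where bounces can accumulate.

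When the force is a white noise, the position $X\ge0$ and the velocity $V$ satisfy
$$
X_t=x+\int_0^tV_s\,ds,\qquad V_t=v+B_t+A_t,\qquad A_t=-(1+c)\sum_{0<s\le t}V_{s-}\mathbf 1_{\{X_s=0\}},\tag{RLP}
$$
where $B$ is a standard Brownian motion. We write $Z=(X,V)$ and call $(0,0)$ the *origin*.

Weak existence and uniqueness from the origin were proved by Bertoin [5] for $c=0$, by Jacob [9] for $c\ge c_{crit}=e^{-\pi/\sqrt3}$, and by Jacob [10] for $0<c<c_{crit}$. (An additional continuous push at the origin is allowed in [9] and shown to vanish. As in [5, 10], we omit it.) Bertoin [5] asked whether his solution is adapted to $B$. To our knowledge this question has remained open, for every value of $c$.

We prove that the answer is negative for all $c\ge0$. Almost every Brownian path carries uncountably many solutions. The noise therefore restores uniqueness only at the level of laws.

The guiding idea is to follow two particles driven by the same noise and to show that a vanishing perturbation separates them. This general strategy was used for other equations by Barlow [2] and by Bass and Burdzy [3]. The conditional law of a solution given its noise is a central object in Le Jan and Raimond [11]. What is specific here is the mechanism of separation and the estimates which quantify it.

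Section 2 collects known results. Section 3 states the two theorems and reduces them to Lemma 1. That lemma is proved in Section 3.2 for $c>0$, and in Sections 3.3 and 3.4 for $c=0$. The case $c=0$ rests on a numerical inequality, which is verified in the Appendix using only values of elementary and Gamma functions.

## 2. Preliminaries

### 2.1 Informal discussion

Two particles at distance $\delta$ hit the wall at times which differ by about $\delta$. In between, the noise changes the velocity by about $\sqrt\delta$, and the bounce turns this into a lasting difference. So each bounce replaces a small relative distance by its square root. For $c>0$, leaving the origin takes infinitely many bounces, which is enough to separate the particles.

For $c=0$ the particle leaves the origin without bouncing, and each impact stops it. Amplification then competes with a tendency of the two particles to merge, and actual constants must be compared. This discussion is not used in the proofs.

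### 2.2 The model, known results

We use the following facts from [4, 5, 9, 10].

* From the origin, (RLP) has a weak solution, unique in law. It is strong Markov and spends zero time on the wall. Its law is invariant under the scaling $(t,x,v)\mapsto(k^2t,k^3x,kv)$.
* From any other point, the solution is a function of $B$ until it hits the origin.
* If $c\ge c_{crit}$, the origin is not hit at positive times. If $c<c_{crit}$, it is hit almost surely from every point.
* If $c>0$, every excursion away from the origin begins with an accumulation of bounces.

Since $B$ is a function of $X$, the joint law of $(X,B)$ is unique too.

Let $\mathbb P_z$ be the law of the *free* process (no wall) started from $z=(x,v)$. Let $\zeta$ be its hitting time of the wall and $U=-V_{\zeta-}$. With $Q=u^2-u+1$, McKean's formula [12] reads
$$
\mathbb P_{0,1}(\zeta\in ds,U\in du)=\frac{3u}{\pi\sqrt2\,s^2}\,e^{-2Q/s}\int_0^{4u/s}e^{-3\theta/2}\frac{d\theta}{\sqrt{\pi\theta}}\;ds\,du.\tag{2.1}
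$$
It gives, for $-5/2<b<1/2$,
$$
\mathbb P_{0,1}(U\in du)=\frac3{2\pi}\frac{u^{3/2}}{1+u^3}du,\qquad \mathbb E_{0,1}U^b=\frac1{2\cos((b+1)\pi/3)}.\tag{2.2}
$$
It also gives $\mathbb P_{0,1}(\zeta>t)\sim c't^{-1/4}$, with $c'=3\Gamma(1/4)/(2^{3/4}\pi^{3/2})$.

The time $\zeta$ increases with $x$ and $v$, and the set $\{x\ge1,v\ge1\}$ can be reached from $(0,1)$ before $\zeta$. Hence $\mathbb P_{1,1}(\zeta>t)=O(t^{-1/4})$. By scaling, with the notation $[z]=x^{1/6}+v_+^{1/2}$,
$$
\mathbb E_z\,\zeta^{1/5}\le C(1+[z]).\tag{2.3}
$$

### 2.3 The totally inelastic boundary

Let $H$ be the harmonic function of Groeneboom, Jongbloed and Wellner [7], normalized by $H(0,v)=v_+^{1/2}$. If $\gamma$ is a Gamma variable of shape $1/6$ and $\mathsf U$ is Tricomi's function, then for $v,w\ge0$,
$$
H(x,v)=\mathbb E\big(v^3+\tfrac92x\gamma\big)^{1/6},\qquad H(x,-w)=\tfrac16\big(\tfrac{9x}2\big)^{1/6}e^{-y}\,\mathsf U(\tfrac56,\tfrac23,y),\quad y=\tfrac{2w^3}{9x}.
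$$
The function $H$ increases in both variables and solves $\frac12H_{vv}+vH_x=0$. Under $\mathbb P_z$, it is a martingale along the free path stopped at $\zeta$.

It follows that $H(1,\cdot)$ is concave on $\mathbb R_+$ and convex on $\mathbb R_-$. Moreover $H(1,0)=0.61839\ldots$, $H_v(1,0)=0.4668\ldots$, and for $v,w\ge0$,
$$
\sqrt v\le H(x,v)\le\min\Big(\sqrt v+\frac x{8v^{5/2}},\ \big(v^3+\tfrac34x\big)^{1/6}\Big),\qquad H(1,-w)\le H(1,0)e^{-2w^3/9}.\tag{2.4}
$$

For $c=0$, an Itô measure of the excursions away from the wall is $\mathbf n=\lim_{u\downarrow0}u^{-1/2}\mathbb P_{0,u}$, the paths being killed at $\zeta$ [8, Section 5.2]. By (2.1),
$$
\mathbf n(\zeta\in ds,U\in du)=\frac{6\sqrt2}{\pi^{3/2}}\,u^{3/2}s^{-5/2}e^{-2u^2/s}\,ds\,du.\tag{2.5}
$$
Under $\mathbb P_{0,u}$, the velocity reaches $r\ge u$ before $\zeta$ with probability at most $\sqrt{u/r}$, by the martingale property of $H$. Take $r=1$ and use Gaussian tails afterwards. This shows that $\sup_{s\le t}V_s$ has Gaussian tails under $u^{-1/2}\mathbb P_{0,u}$, uniformly in $u$, and hence under $\mathbf n$. In particular $\mathbf n[H(Z_t);t<\zeta]=1$.

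Let $\hat{\mathbf n}$ be the $H$-transform of $\mathbf n$. It is a scale invariant probability with infinite lifetime. Under it $V$ has nonnegative drift, so $V$ reaches every positive level.

Let $L$ be the local time associated with $\mathbf n$, and $\tau$ its inverse. Then $(\tau_l,A_{\tau_l})$ is a driftless subordinator with Lévy measure (2.5). We have
$$
\mathbf n(\zeta>s)=c's^{-1/4},\qquad \mathbf n(U>u)=\tfrac3\pi u^{-1/2},\qquad \mathbf n[\zeta;U\in du]=\tfrac6\pi\sqrt u\,du.
$$
Consequently $\mathbb EL_t=\kappa t^{1/4}$, where $\kappa=(c'\,\Gamma(\frac34)\Gamma(\frac54))^{-1}=0.77515\ldots$, and
$$
\mathbb E\int_0^\infty f(A_t)\,dL_t=\int_0^\infty f(a)\frac{da}{3\sqrt a}.\tag{2.6}
$$
The compensation formula and a Beta integral give
$$
\mathbb E\int_0^\infty f(A_t)\Big(\int_0^t\phi(A_s)ds\Big)dL_t=\int_0^\infty f(a)\int_0^a\phi(b)(a-b)\frac{db}{3\sqrt b}\,da.\tag{2.7}
$$

## 3. Leaving the origin

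**Theorem 1.** *Let $c\ge0$, and let $(X,B)$ solve (RLP) from the origin. Almost surely, for every $t>0$, the conditional law of $(X_s)_{s\le t}$ given $B$ has no atom. In particular there is no strong solution, and pathwise uniqueness fails.*

**Theorem 2.** *Let $c\ge0$. The following are equivalent for (RLP) started from $z$:*

1. *a strong solution exists;*
2. *pathwise uniqueness holds;*
3. *$c\ge c_{crit}$ and $z$ is not the origin.*

Let $\mathcal K(B,\cdot)$ be the conditional law of $X$ given $B$, for the solution from the origin. Let $X,X^*$ be conditionally independent with this law. As in the Yamada–Watanabe argument, they are solutions in a common filtration. By scaling,
$$
\alpha=\mathbb P(X=X^*\text{ on }[0,t])
$$
does not depend on $t$. It therefore also equals $\mathbb P(X\equiv X^*)$.

**Lemma 1.** *For every $c\ge0$, we have $\alpha=0$.*

*Proof of Theorems 1 and 2.* The number $\alpha$ is the expected sum of the squared masses of the atoms of the conditional law of $(X_s)_{s\le t}$. This gives Theorem 1 for rational $t$, and hence for all $t$.

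Under condition 3 the origin is never hit, so 1 and 2 hold. Otherwise it is hit at a finite stopping time. From then on, the process is a solution from the origin, independent of the past. By Theorem 1, both 1 and 2 fail. ∎

We prove Lemma 1 by contradiction, and **assume from now on that $\alpha>0$**.

### 3.1 Perturbed copies

**Lemma 2.** *If $c<c_{crit}$, then $\alpha=1$. Hence every solution from the origin equals $F(B)$ for one adapted functional $F$.*

*Proof.* Let $S$ be the first visit to the origin after time 1, and $\theta_S$ the shift. The shifted pair $(\theta_SX,\theta_SB)$ is independent of the past and has the law of $(X,B)$. Therefore
$$
\mathcal K(B,\{X\})\le \mathcal K(B,\{y:y=X\text{ on }[0,1]\})\cdot\mathcal K(\theta_SB,\{\theta_SX\}).
$$
The first factor depends only on the paths up to time 1, so the two factors are independent. Taking expectations gives $\alpha\le\alpha^2$. ∎

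**Lemma 3.** *For each $\varepsilon>0$, one can add to $(Z,B)$ an adapted process $Z^\varepsilon=(X^\varepsilon,V^\varepsilon)$ and a locally finite sequence of stopping times $0=S_0<S_1<\cdots\le\infty$ with these properties.*

1. *On each $[S_j,S_{j+1})$, the process $Z^\varepsilon$ solves (RLP) driven by $B$.*
2. *$Z$ is at the origin at each finite $S_j$, and $Z,Z^\varepsilon$ are never at the origin together.*
3. *For all $t,\eta>0$, $\ \liminf_{\varepsilon\to0}\mathbb P(\sup_{[0,t]}|X-X^\varepsilon|<\eta)\ge\alpha$.*
4. *If $c=0$, all moments of $\sup_{[0,1]}|Z^\varepsilon|$ are bounded as $\varepsilon\to0$.*

*Proof.* Suppose first that $c\ge c_{crit}$. Start $Z^\varepsilon$ from an independent copy of $Z_{\varepsilon^2}$, and put $S_1=\infty$. Then $(X^\varepsilon,B)$ has the law of $(X,B)$ shifted by $\varepsilon^2$, so it converges in law to $(X,B)$.

For bounded continuous $f$ and $h$, approximate $\mathcal Kf$ in $L^1$ by bounded continuous functions of $B$. This gives
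$$
\mathbb E f(X)h(X^\varepsilon)=\mathbb E\,\mathcal Kf(B)h(X^\varepsilon)\longrightarrow\mathbb E\,\mathcal Kf(B)\,\mathcal Kh(B).
$$
Thus $(X,X^\varepsilon)$ converges in law to $(X,X^*)$, and property 3 follows.

Suppose now that $c<c_{crit}$. At time 0, and whenever both particles are at the origin, freeze the clock. Drive the second particle alone by a fresh Brownian motion for a duration $\varepsilon^2$, and then resume. Let $\tilde B$ be the resulting noise of the second particle and $\tilde Z=F(\tilde B)$. Let $N_t$ count the insertions up to time $t$, and set $Z^\varepsilon_t=\tilde Z_{t+\varepsilon^2N_t}$.

After an insertion, the second particle avoids the wall for a duration $t$ with probability at least $c_t\sqrt\varepsilon$, by the tail of $\zeta$. So $N_t$ is dominated by a geometric variable of mean $O(\varepsilon^{-1/2})$, and $\varepsilon^2N_t\to0$ in every $L^p$.

Hence $\tilde B$ is a Brownian motion, and $\tilde B-B\to0$ locally uniformly in probability. By Lusin's theorem, the same holds for $\tilde X-X$, and thus for $X^\varepsilon-X$. When $c=0$, $|\tilde V|$ is bounded by the oscillation of $\tilde B$, which gives property 4. ∎

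### 3.2 Proof of Lemma 1 when $c>0$

Call *apex* the first time after a bounce of $X$ at which $V=0$. At an apex $T$, put
$$
s=X_T^{1/3},\qquad \Phi=\log^+\frac1{\max\big(|X_T-X^\varepsilon_T|/s^3,\ |V_T-V^\varepsilon_T|/s\big)}.
$$
Within an excursion, successive values of $s$ have i.i.d. ratios. Their common law, that of $\chi$ say, is the law of $cU$ under $\mathbb P_{0,1}$. Indeed, both variables are $c$ times the product of the same two independent factors, one for the ascent and one for the descent. By (2.2) we may fix $b\in(0,1/2)$ with $\mathbb E\chi^b=5/4$.

**Lemma 4.** *Start $Z$ from $(1,0)$, let $T$ be the next apex, and let $\chi=X_T^{1/3}$. Let $Z'$ be a solution driven by the same noise from any deterministic point. Define $\Phi_0,\Phi_1$ as above at times $0,T$, with $Z'$ in place of $Z^\varepsilon$. Then*
$$
\mathbb E[\chi^b\Phi_1]\le0.9\,\Phi_0+C,
$$
*where $C$ depends only on $c$.*

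*Proof.* Let $\zeta$ be the time of the bounce of $X$ and $U$ its incoming speed. Put $\Delta_t=\max(|X_t-X'_t|,|V_t-V'_t|)$. The difference $X-X'$ is affine on every interval without bounces.

*A backward bound.* For large $N$, let $G_N$ be the event on which:

* $T\le N$ and $U,\chi\in[1/N,N]$;
* $|B_t-B_s|\le N|t-s|^{2/5}$ whenever $s,t\le N$ and $|t-s|\le1$;
* $X>N^{-20}$ on $[0,\zeta-N^{-10}]$.

Then $\mathbb P(G_N^c)=O(N^{-a})$ for some $a>0$. For the first condition, use the tail of $\zeta$ and the small positive and negative moments of the two factors of $\chi$. For the last, note that $V\le0$ when $X$ first reaches $N^{-20}$. The remaining time to the wall is thus dominated by $N^{-40/3}$ times a copy of $\zeta$.

On $G_N$, the noise varies by $O(N^{-3})$ on the window $|t-\zeta|\le2N^{-10}$. So the velocity there stays within a factor 2 of $-U$ before $\zeta$, and of $cU$ after $\zeta$. Outside this window, $X\ge N^{-20}$ on $[0,T]$.

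Suppose that $\eta=\Delta_T\le N^{-100}$, and follow $X'$ backward from $T$. Its last zero $\zeta'$ satisfies
$$
|\zeta'-\zeta|=O(N^2\eta),\qquad V'_{\zeta'}=cU+O(N^2\eta^{2/5}).
$$
Since $c>0$, the incoming speed at $\zeta'$ is $U+O(N^2\eta^{2/5})$. Before $\zeta\wedge\zeta'$, the difference is therefore affine and of size $O(N^3\eta^{2/5})=o(N^{-20})$, and $X'$ has no earlier zero. Thus $\Delta_0=O(N^3\eta^{2/5})$.

In all cases, then, $\Delta_T\ge N^{-100}(\Delta_0\wedge1)^3$ on $G_N$. Let $\Theta$ be the least large power of 2 for which $G_\Theta$ holds. We obtain
$$
\Phi_1\le3\Phi_0+103\log\Theta,\qquad \mathbb E[\chi^b\log\Theta]<\infty.\tag{3.1}
$$

*A forward bound.* Let $\delta=\Delta_0\to0$, with $\delta>0$. The following statements hold with probability tending to 1, uniformly in the starting point of $Z'$.

The bounce of $X$ is transversal, so $X'$ has exactly one bounce before $T$, within $O(\delta)$ of $\zeta$. The law of $\zeta$ has no atom. Hence, at the first of the two bounces, the other particle is at a height $y\in[\delta^{1.1},\delta^{0.9}]$, with speed $u=U+O(\delta^{1/3})$.

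Apply the Markov property at this time. The other particle falls for a duration $(1+o(1))\,y/u$. The change of its speed, divided by $\sqrt{y/u}$, is therefore asymptotically standard normal.

The two speeds differed by $O(\delta)$ just before the first bounce. So the two incoming speeds differ by at least $\delta^{0.58}$. After both bounces, $|V-V'|$ is $(1+c)$ times this difference, up to $O(\delta)$, and it stays constant until $T$. Consequently
$$
\mathbb P(\Phi_1>\tfrac23\Phi_0)\to0\qquad\text{as }\Phi_0\to\infty.
$$
Since $\frac23\cdot\frac54<0.9$, this and (3.1) prove the lemma. ∎

Let $S$ be the first apex with $s>1$. It is almost surely finite. We claim that
$$
\mathbb E\sum_{\text{apexes }T<S}s^b\Phi\le C,\qquad\text{uniformly in }\varepsilon.\tag{3.2}
$$

Fix $r>0$, and enumerate the excursions which contain an apex with $s\ge r$. In one of them, let $T_0$ be the first such apex and $T_1,T_2,\dots$ the following ones. Put
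$$
a_n=\mathbb E[s_n^b\Phi_n;\,T_n<S,\ \Phi_0=0],\qquad b_n=\mathbb E[s_n^b;\,T_n<S].
$$
No $S_j$ lies inside the excursion. So Lemma 4 and scaling give $a_{n+1}\le0.9a_n+Cb_n$. As $a_0=0$, we get $\sum a_n\le10C\sum b_n$.

Choose $M>1$ with $\mathbb E(\chi^b\wedge M)\ge9/8$. While $s_n\le1$, the conditional mean of $s_{n+1}^b\wedge M$ is at least $\frac98s_n^b$. Moreover $s_n\to0$ if the excursion ends. Telescoping gives
$$
\sum_n b_n\le8M\,\mathbb P(S\text{ belongs to this excursion}).
$$
Summing over the excursions, we obtain a bound which depends neither on $r$ nor on $\varepsilon$.

At the start of an excursion, $Z^\varepsilon$ is not at the origin. So $\Phi=0$ at all sufficiently early apexes of that excursion. Letting $r\to0$, Fatou's lemma gives (3.2).

Finally, choose $t$ with $\mathbb P(S>t)<\alpha/2$. Suppose that $S\le t$ and $\sup_{[0,t]}|X-X^\varepsilon|<\eta$. For small $\eta$, the difference is affine on a neighbourhood of the apex preceding $S$, and this neighbourhood depends only on $X$. At that apex, $s^b\Phi$ therefore exceeds a function of $(X,\eta)$ which tends to infinity as $\eta\to0$. By Lemma 3, property 3, this contradicts (3.2). ∎

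### 3.3 Proof of Lemma 1 when $c=0$

Let $Z$ be reflected and start from the origin. Let $Z'$ be free and start from $z\neq(0,0)$, with the same noise. Let $\zeta'$ be the time at which $X'$ hits the wall, and define
$$
Pf(z)=\mathbb Ef(Z_{\zeta'}),\qquad \ell(z)=\mathbb EL_{\zeta'}.
$$
For $R>0$, let $m(z,R)$ be the positive root of $x+vm^4=Rm^6$. Write $m(z)=m(z,0.524)$. Our test function is
$$
g=H+K,\qquad K=(0.774\,m-1.5\,H)_+ .
$$
Since $m(z,R)^2\le v_+/R+(x/R)^{1/3}$, we have $g\le C[z]$.

**Proposition 1.** *There are $\gamma>0$ and $C<\infty$ such that, for all $z$,*
$$
g(z)+\gamma\ell(z)\le Pg(z)\le C[z].
$$

We first show that this finishes the proof of Lemma 1.

At $\sigma_0=S_j$, one of the particles $Z,Z^\varepsilon$ is at the origin. Let $z_0$ be the state of the other. Inductively, let $\sigma_{n+1}$ be the time at which the particle in state $z_n$ hits the wall, and so is sent to the origin. Let $z_{n+1}$ be the state of the other particle at that time.

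Then $(z_n)$ is a Markov chain with kernel $P$, absorbed at the origin. The times $\sigma_n$ increase to $S_{j+1}$. If $S_{j+1}<\infty$, then $z_n$ tends to the origin. The conditional mean of the increment of $L$ over $[\sigma_n,\sigma_{n+1}]$ is at most $\ell(z_n)$.

By Proposition 1, $g(z_n)-\gamma\sum_{i<n}\ell(z_i)$ is a submartingale. On $\{S_j\le1\}$, stop it at the first $n$ with $\sigma_n>1$, let $n\to\infty$, and sum over $j$. If $z^*$ is the state of the chain at its first switching time after 1, we obtain
$$
\mathbb Eg(z^*)\ge\gamma\,\mathbb EL_1=\gamma\kappa.\tag{3.3}
$$
The passage to the limit is dominated, by Lemma 3, property 4, and by the bound on $\mathbb Eg(z^*)$ which follows.

Let $(d,w)=Z_1-Z_1^\varepsilon$, and let $\zeta'$ now denote the time from 1 to the next switch. When either particle first hits the wall after time 1, the other is in a state $z$ with $x\le|d|+|w|\zeta'$ and $v\le|w|$. Either $z^*=z$, or $z^*$ has conditional law $P(z,\cdot)$. Hence
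$$
\mathbb Eg(z^*)\le C\,\mathbb E\big[(|d|+|w|\zeta')^{1/6}+|w|^{1/2}\big].
$$

By Lemmas 2 and 3, $X^\varepsilon-X\to0$ locally uniformly in probability. Since $X_1>0$, this difference is affine near time 1 with probability tending to 1. So $(d,w)\to0$ in probability, and hence in every $L^p$. By (2.3) and Hölder's inequality, $\mathbb Eg(z^*)\to0$. This contradicts (3.3). ∎

### 3.4 The contribution of one excursion

We now start the proof of Proposition 1. Under $\mathbf n$, put $Z'_t=Z_t+(x+vt,v)$, and let $T$ be the time at which $X'$ hits the wall. Define
$$
\mathcal Cf(z)=\mathbf n[f(Z_T);T<\zeta],\qquad q(z)=\hat{\mathbf n}(T=\infty).
$$
Then $\mathcal CH=1-q$. For $v\ge0$ we have $q=1$ and $\mathcal Cf=0$. The compensation formula gives
$$
Pf(z)=\mathbb E\int_0^{\zeta'}\mathcal Cf(Z'_t)\,dL_t.\tag{3.4}
$$

By scaling, $H(Z'_t)/H(Z_t)\to1$ in $\hat{\mathbf n}$-probability as $t\to\infty$. Decompose $H(z)=\mathbb E[H(Z'_t);t<\zeta']$ at the last zero of $X$, and apply Fatou's lemma. This yields
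$$
\mathbb E\int_0^{\zeta'}q(Z'_t)\,dL_t\le H(z).\tag{3.5}
$$

Set $\psi(z)=0$ for $v\ge0$. For $z=(x,-w)$ with $w>0$, set
$$
\beta=\min\Big(\frac13,\sqrt{\frac{w^3}{2x}}\Big),\qquad\psi(z)=\big(1.519\,\beta^{1/4}-0.055-0.74\,\beta\big)_+ .
$$
The function $\psi$ is nondecreasing in $\beta$. Its maximum is $\lambda=0.85252\ldots$, attained at $\beta=1/3$.

**Lemma 5.** *We have $0.999\,\big(1-(1-\psi)q\big)\le\mathcal Cg\le C$.*

*Proof.* We may assume $z=(x,-w)$ with $x,w>0$. Put $t_0=x/w$, the time at which $X$ and $X'$ cross.

**Step 1: a subharmonic minorant.** Define
$$
k(\xi)=1+\frac\xi5-\frac{\xi_+^2}{16}\ \text{ for }\xi\le\frac85,\qquad k(\xi)=k\Big(\frac85\Big)\ \text{ for }\xi\ge\frac85.
$$
Let $f(t,v)=t^{1/8}k(v/\sqrt t)_+$ for $t>0$, and $f=0$ for $t\le0$.

The quantity $k/8-\xi k'/2+k''/2$ is positive. On $(0,8/5)$ it equals $\frac1{16}-\frac3{40}\xi+\frac7{128}\xi^2$, and elsewhere positivity is immediate. So $f$ is a submartingale along space-time Brownian motion. Since $f\le Ct^{1/8}$, optional stopping is valid up to the hitting time of the wall.

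We claim that for $w,t,u>0$,
$$
m(wt,w-u)\ge1.22\,w^{1/4}f(t,-u).\tag{3.6}
$$
We may assume that $y=u/\sqrt t<5$. Put $\omega=w/\sqrt t$ and $\phi=1.22^4(1-y/5)^4$. The claim is equivalent to $\phi\,(y-\omega+0.524\sqrt{\phi\omega})\le1$. After maximizing over $\omega$, the left side is at most
$$
\phi y+0.0687\phi^2=5\phi-\tfrac5{1.22}\phi^{5/4}+0.0687\phi^2.
$$
This is concave on $[0,1.22^4]$. At $\phi=1$ its value is $0.9703\ldots$ and its slope is $0.0144\ldots$. So it stays below 1, which proves (3.6).

**Step 2: a mean value.** We show that for $a\ge0$,
$$
\mathbb E_{0,1}f(\zeta-a,-U)\ge1.753-0.288\,a.\tag{3.7}
$$
First,
$$
f(t-a,-u)\ge t^{1/8}-\tfrac u5t^{-3/8}-a\,t^{-7/8}.
$$
Indeed, put $y=1-a/t$ and $\xi=u/(5\sqrt t)$. The right side is $t^{1/8}(y-\xi)$, and $y^{-3/8}(\sqrt y-\xi)\ge y-\xi$ when $y>\xi$. Note that the right side increases with $t$.

By (2.1), the density of $\zeta$ given $U=u$ is $s^{-5/2}e^{-2Q/s}$ times an increasing function of $s$. So $\zeta$ stochastically dominates $Q/\gamma'$, where $\gamma'$ is Gamma with shape $3/2$ and rate 2. We have
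$$
\mathbb E\gamma'^{-1/8}\ge1.0938,\qquad \mathbb E\gamma'^{3/8}\le0.83,\qquad \mathbb E\gamma'^{7/8}\le0.752.
$$
For $y\ge3/4$, concavity and monotonicity give
$$
1.0938\,y^{1/8}-0.166\,y^{-3/8}\ge0.9278-0.231(1-y)_+.
$$
Apply this to $y=Q/U^2$. From (2.2),
$$
\mathbb EU^{1/4}=1.93185\ldots,\qquad \mathbb E\big[U^{-7/4}(U-1)_+\big]\le\frac3{2\pi}\cdot\frac{16}{45},\qquad \mathbb EQ^{-7/8}\le(\mathbb EQ^{-1})^{7/8}=3^{-7/8}.
$$
These bounds give (3.7).

**Step 3: stopping at a given velocity.** Put $r=w/\beta$ and $\bar r=r+w$, so that $t_0\le r^2/2$. Let $\sigma$ be the first time at which $V=\bar r$, that is, $V'=r$. Define
$$
G=\{\sigma<T\wedge\zeta\},\qquad p=\mathbf n(G),\qquad Y=X_\sigma,\qquad y=X'_\sigma,\qquad d=Y-y\ge-x.
$$

On $G$, let $\sigma+\zeta_0$ be the time at which $X'$ returns to the level $y$, and let $U_0$ be its speed then. Neither particle touches the wall before that time. The pair $(\zeta_0,U_0)$ has the law of $(\zeta,U)$ under $\mathbb P_{0,r}$.

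On the further event $G_0=\{d+w\zeta_0>0\}$, we have $X>X'$ from time $\sigma+\zeta_0$ onward. Thus $T<\zeta$, and $Z_T=(wt,w+V'_T)$ with $t=d/w+T-\sigma$.

Apply (3.6), then optional stopping from $\sigma+\zeta_0$ to $T$, then (3.7) with $a=t_0/r^2\le\frac12$. Since $0.774\cdot1.22\cdot1.609>1.519$, we obtain on $G$
$$
\mathbb E\big[0.774\,m(Z_T);G_0\mid\mathcal F_\sigma\big]\ge1.519\,\beta^{1/4}\sqrt r.
$$

Let $Z^+$ be the free particle started at time $\sigma$ from $(Y+x,\bar r)$. It lies above both particles and is at least as fast. So $H(Z^+)-H(Z')$ is a nonnegative local martingale up to $T$. Since $H(Z'_T)=0$, this gives
$$
\mathbb E[H(Z_T);G_0\mid\mathcal F_\sigma]\le H(Y+x,\bar r)-H(y,r).
$$

The Fatou argument used for (3.5) also gives $q\le\mathbf n[H(y,r);G]$. Now use $K\ge0$ off $G_0$, together with $H(y,r)\ge\sqrt r$ and $\psi\le1.5$. We find
$$
\mathcal CK-\psi q\ge p\sqrt r\,\big(1.519\beta^{1/4}+1.5-\psi\big)-1.5\,\mathbf n[H(Y+x,\bar r);G].\tag{3.8}
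$$

**Step 4: the height $Y$.** The function
$$
\varphi(x,v)=\int_0^xH(x',v)\,dx'-\tfrac8{35}v_+^{7/2}
$$
satisfies $\frac12\varphi_{vv}+v\varphi_x=0$. It also satisfies $-\frac8{35}v_+^3\le\varphi/H\le x$. Under $\hat{\mathbf n}$, the process $(\varphi/H)(Z_{t\wedge\sigma\wedge T})$ is therefore a supermartingale starting from 0. Since $V_T\le w$,
$$
\mathbf n[\varphi(Y,\bar r);G]\le\tfrac8{35}w^3(1-q).
$$
Moreover $\varphi(Y,\bar r)\ge Y\sqrt{\bar r}-\frac8{35}\bar r^{7/2}$ and $w/\bar r\le1/4$. With (2.4), this gives
$$
\mathbf n[H(Y+x,\bar r);G]\le\frac{36}{35}\,p\sqrt{\bar r}+\frac{px}{8\bar r^{5/2}}+\frac{1-q}{35\cdot64}.
$$

Insert this in (3.8), and use $x\le\beta r^3/2$. We obtain
$$
\mathcal CK-\psi q\ge p\sqrt r\,\big(1.519\beta^{1/4}-\psi-h(\beta)\big)-0.001(1-q),
$$
where
$$
h(\beta)=\tfrac{54}{35}\sqrt{1+\beta}-\tfrac32+\tfrac3{32}\beta(1+\beta)^{-5/2}.
$$
The function $h$ is concave on $[0,1/3]$. Its tangent at $\beta=0.2$ shows that $h\le0.055+0.74\beta$.

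Hence $\mathcal CK\ge\psi q-0.001(1-q)$ when $\psi>0$. This is trivially true when $\psi=0$. Adding $\mathcal CH=1-q$ gives the lower bound.

**Step 5: the upper bound.** We have $g\le C(H+x^{1/6})$ and $\mathcal CH\le1$. So it suffices to bound $\mathbf n[X_T^{1/6};T<\zeta]$. By scaling take $w=1$, so that $X_T=T-t_0$. We distinguish three kinds of excursions.

* Those with $\zeta>1$ contribute at most $\mathbf n[\zeta^{1/6};\zeta>1]<\infty$.
* Those with $\zeta\le1$ and $\sup V\ge1/2$ contribute at most $\sqrt2$.
* In the others, $X_T\le T/2$, so $T\le2t_0$. They contribute at most $\mathbf n[\sup_{t\le2t_0}X_t^{1/6};\zeta>t_0]$. This is finite by Section 2.3, and independent of $t_0$ by scaling. ∎

Since $0\le\psi\le\lambda$ and $q\le1$, Lemma 5, (3.4) and (3.5) give
$$
Pg\ge0.999\,(\ell-0.148H-M),\qquad M(z)=\mathbb E\int_0^{\zeta'}(\lambda-\psi)(Z'_t)\,dL_t.\tag{3.9}
$$
Along the zeros of $X$, $\psi(Z'_t)$ does not decrease when $v\le0$, and $\psi(z)=0$ otherwise. So we also have
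$$
Pg\ge0.999\,\big(\ell-(1-\psi)H\big).\tag{3.10}
$$
The Appendix deduces Proposition 1 from these two inequalities.

## Appendix: Proof of Proposition 1

### A.1 Bounds on $\ell$

At a zero $t$ of $X$, we have $Z'_t=(x+vt-\int_0^tA,\ v-A_t)$. The first coordinate of this expression is concave in $t$. Once it has vanished, $X>X'$, and $L$ is constant until $\zeta'$. Hence
$$
\ell(z)=\mathbb E\int_0^\infty\mathbf 1\Big\{x+vt>\int_0^tA\Big\}dL_t=\kappa\,\tilde{\mathbb E}\,m(z,R),\qquad R=\int_0^1A_t\,dt.
$$
The second equality follows by scaling. Here $\tilde{\mathbb P}$ is the law of the path on $[0,\tau_1]$, rescaled to unit length and weighted by $\tau_1^{-1/4}/\kappa$.

**Upper bound.** We have $\ell(z)\le\ell(1,0)x^{1/6}+\ell(0,1)v_+^{1/2}$. The number $\ell(1,0)=\mathbb E(\int_0^{\tau_1}A)^{-1/6}$ is finite, because the integral exceeds $A_{\tau_{1/2}}(\tau_1-\tau_{1/2})$, a product of independent positive stable variables.

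Let $S$ be the passage time of $A$ above 1. Then $\ell(0,1)\le\frac23+\ell(1,0)\,\mathbb ES^{1/6}$, and by compensation
$$
\mathbb ES^{1/6}\le1+\tfrac23\big(\mathbf n[\zeta;\zeta\le1]+\mathbf n[\zeta^{1/6};\zeta>1]\big)<\infty.
$$
Thus $\ell\le C[z]$. By (3.4) and Lemma 5, $Pg\le C[z]$.

**Lower bounds.** Under $\tilde{\mathbb P}$, consider the excursion containing an independent uniform time. Let $t_1$ be the time before it, $s$ its length, and $t_2=1-t_1-s$. By compensation, $(t_1,t_2)$ has density
$$
(4\pi\sqrt2)^{-1}\,t_1^{-3/4}s^{-1/4}t_2^{-3/4}.
$$
Given these lengths, the pieces before and after the excursion are independent rescaled copies of the whole path. The terminal speed $U$ of the excursion is independent of them. Its mean is $\mu\sqrt s$, where $\mu=\Gamma(\frac74)/(\sqrt2\,\Gamma(\frac54))$. Therefore
$$
\tilde{\mathbb E}R=\tilde{\mathbb E}[Ut_2/s]=\frac{\Gamma(1/4)^2}{8\pi}=0.52302\ldots
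$$
The function $m(z,\cdot)$ is convex and decreasing, so Jensen's inequality gives
$$
\ell\ge0.775\,m.\tag{A.1}
$$

We need a better bound when $v$ is not very negative. Put $a=A_{t_1}/\sqrt{t_1}$. It is independent of $(t_1,t_2)$ and has the law of $A_1$ under $\tilde{\mathbb P}$. By (2.6), (2.7) with $\phi=1$, and scaling,
$$
\tilde{\mathbb E}a^{-1/2}=\frac2{3\kappa},\qquad\tilde{\mathbb E}a^{-5/2}=\frac8{9\kappa}.
$$
Since $\max_y y^2(1-\sqrt y)=0.08192$, it follows that $\tilde{\mathbb E}(a\vee r)^{-1/2}\ge0.86-0.094r^2$.

Let $\bar R=\tilde{\mathbb E}[R\mid t_1,t_2,a]$. By the Cauchy–Schwarz inequality,
$$
\bar R\le a\sqrt{t_1}+\mu t_2\sqrt s+t_2^{3/2}\,\tilde{\mathbb E}R\le a\sqrt{t_1}+0.8875\,t_2.
$$
For $r\le0.8875$, the region $(a\vee r)\sqrt{t_1}+0.8875t_2\le r$ lies in $\{t_1+t_2\le1\}$. Integrate the density over this region, using $s^{-1/4}\ge1$:
$$
\tilde{\mathbb P}(\bar R\le r)\ge\frac4{\pi\sqrt2}\,\frac{\Gamma(\frac32)\Gamma(\frac54)}{\Gamma(\frac74)}\,\frac{r^{3/4}}{0.8875^{1/4}}\,\tilde{\mathbb E}(a\vee r)^{-1/2}\ge F_0(r),
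$$
where $F_0(r)=0.697r^{3/4}-0.077r^{11/4}$.

Let $R_*$ have distribution function $F_0$ on $[0,0.765)$, with its remaining mass at $0.765$. Its mean is $0.5232\ldots>\tilde{\mathbb E}R$. Hence $\tilde{\mathbb E}(r-R)_+\ge\mathbb E(r-R_*)_+$ for every $r$. For $r\le0.765$ this follows from the bound on $\bar R$, and for $r\ge 0.765$ from Jensen's inequality.

By convexity, $\ell(z)\ge\kappa\,\mathbb Em(z,R_*)$. In particular, when $x+v\ge0.765$,
$$
\ell(z)\ge0.775\Big(1+\int_1^\infty F_0\big((xy^{-6}+vy^{-2})_+\big)\,dy\Big).\tag{A.2}
$$

### A.2 Bounds on $M$

For $w>0$, write $(\lambda-\psi)(x,-w)=\min(\lambda,W(x,w))$, where
$$
W=1.519\,(3^{-1/4}-\beta^{1/4})-0.74\,(\tfrac13-\beta).
$$
The function $W$ decreases in $w$ and vanishes for $w\ge(2x/9)^{1/3}$. Direct computation gives
$$
\int_0^\infty W\,dw\le0.1011\,x^{1/3},\qquad\int_0^\infty W\frac{dw}{3\sqrt w}\le0.161\,x^{1/6},\qquad0\le\partial_xW\le\frac{0.0055}{w^3}.
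$$

If $v\le0$, the position of $Z'$ at the zeros of $X$ is at most $x$, and its speed is at least $A_t$. By (2.6),
$$
M\le0.161\,x^{1/6}\qquad(v\le0).\tag{A.3}
$$

If $v>0$, that position is at most $x+J_t$, where $J_t=\int_0^t(v-A_s)_+ds$. When $w=A_t-v>0$, we use
$$
(\lambda-\psi)(Z'_t)\le\min(\lambda,W(x,w))+\min(\lambda,\,0.0055J_t/w^3).
$$

By (2.6), the first term and the times with $A_t\le v$ together contribute at most $\frac23\lambda\,\mathbb E\sqrt{v+\xi}$. Here $\xi$ has tail $\min(1,W(x,\cdot)/\lambda)$. By Jensen's inequality, this is at most $\frac23\lambda\sqrt{v+0.1011x^{1/3}/\lambda}$.

For the second term, use the bound $\lambda$ when $w\le v/5$, and (2.7) when $w>v/5$. Its contribution is at most
$$
\sqrt v\Big(\tfrac23\lambda(\sqrt{1.2}-1)+0.0055\cdot\tfrac49\int_{0.2}^\infty\frac{w+0.8}{w^3}dw\Big)\le0.091\sqrt v.
$$
The Cauchy–Schwarz inequality now gives
$$
M\le\sqrt{0.435\,v+0.0445\,x^{1/3}}\qquad(v\ge0).\tag{A.4}
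$$

### A.3 The inequality $Pg\ge1.0002\,g$

All the functions involved are homogeneous of the same degree, so we may normalize $z$.

**The case $v\ge0$.** Here $K=0$. Indeed $m(1,v)^2\le1.241+1.909v$ and $(1.5/0.774)^2>3.755$. For $v\le1$, concavity gives $H(1,v)\ge0.618+0.382v$. For $v\ge1$, we have $H(1,v)\ge\sqrt v$. In both ranges, $0.774m\le1.5H$.

By (3.9), it therefore suffices to prove that $\ell-M\ge1.16H$. Take
$$
z=0.765\,(1-\theta,\theta),\qquad 0\le\theta\le1.
$$
In (A.2), bound the term of power $3/4$ by the reverse Minkowski inequality, and the term of power $11/4$ by convexity:
$$
\begin{aligned}
\ell&\ge0.775\Big(1+0.697\cdot0.765^{3/4}\big((\tfrac27)^{4/3}(1-\theta)+2^{4/3}\theta\big)^{3/4}-0.0024-0.0059\,\theta\Big)\\
&\ge0.773-0.005\,\theta+0.833\,(\theta+0.0807)^{3/4}.
\end{aligned}
$$
Use (A.4) and $(1-\theta)^{1/3}\le1-\theta/3$. We get $\ell-M\ge D(\theta)$, where
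$$
D(\theta)=0.773-0.005\,\theta+0.833\,(\theta+0.0807)^{3/4}-\sqrt{0.0407+0.3193\,\theta}.
$$

The function $D$ is concave. Indeed, $D''\le0$ as soon as
$$
\frac{(\theta+0.1274)^{3/2}}{(\theta+0.0807)^{5/4}}\ge0.905,
$$
and the minimum of this ratio, attained near $\theta=0.153$, exceeds $0.913$.

We bound $H$ by a convex function of $\theta$ on each of two intervals.

* On $[0,0.8]$, use $H\le0.6184x^{1/6}+0.467vx^{-1/6}$. With $u=1-\theta$, the second derivative of this bound has the sign of $2.61\ldots-2.95\ldots u^{1/3}+1.86\ldots u$. This is positive because $u^{1/3}\le(2+u)/3$.
* On $[0.8,1]$, use $H\le\Pi^{1/6}$ with $\Pi=v^3+\frac34x$. There $\Pi\ge0.34$, $\Pi''\ge2.14$ and $|\Pi'|\le0.77$. So $\Pi\Pi''\ge\frac56\Pi'^2$, which is convexity.

It remains to check the endpoints.

| $\theta$ | upper bound for $H$ | $1.16\,\times$ this bound | lower bound for $D$ |
|---|---|---|---|
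| 0 | 0.592 | 0.6868 | 0.697 |
| 0.8 | 0.844 (both formulas) | 0.9791 | 0.982 |
| 1 | 0.875 | 1.0150 | 1.050 |

Thus $Pg\ge1.01H=1.01g$.

**The case $z=(1,-w)$, $w>0$.** Here $g=\max(H,\ 0.774m-H/2)$. By convexity and (2.4),
$$
H\ge0.618-0.467w\quad\text{for all }w,\qquad H\le0.6184-0.256w\quad\text{for }w\le2.
$$
The equation defining $m$ gives $(w+0.65)^{-1/4}\le m\le1.114$.

For $w\le0.2$, restrict the integral in (A.2) to $[1,2]$, and use $(1-wy^4)_+^{3/4}\ge1-wy^4$. This gives $\ell\ge0.911-0.448w$. By (3.9) and (A.3),
$$
Pg\ge0.999\,(0.75-0.448w-0.148H)\qquad(w\le0.2).\tag{A.5}
$$

*Comparison with $H$.* For $w\le0.2$, we have $0.75-0.448w\ge1.16H$. So (A.5) gives $Pg\ge1.01H$.

For $w\ge0.2$, we have $\psi\ge0.655$ and $0.775m\ge1.35H$. To check the last inequality for $w\le2$, use $0.775m\ge0.863-0.333w$. For $w\ge2$, use (2.4). Then (3.10) and (A.1) give $Pg\ge1.003H$.

*Comparison with $0.774m-H/2$.* For $w\le0.1$, this quantity is at most $0.58$, while (A.5) gives $Pg\ge0.61$.

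For $w\ge0.1$, we have $\psi\ge1/2$. By (3.10) and (A.1), $Pg\ge0.999\,(0.775m-H/2)$. This is at least $1.0002\,(0.774m-H/2)$.

### A.4 Conclusion

We have proved that $Pg\ge1.0002\,g$ everywhere. By (3.10), we also have $Pg\ge0.999\,(\ell-g)$. A convex combination of these two inequalities, with a small weight on the second, gives $Pg\ge g+\gamma\ell$ for some $\gamma>0$. The upper bound was proved in A.1. ∎
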